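\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{A duality for the syzygies of paracanonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbf R}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Step}[1]{\smallskip\noindent\textsc{Step #1.}\ }

\begin{document}

\begin{abstract}
On a smooth complex curve of even genus, the paracanonical bundle
$K\otimes\eta$ is shown to have the resolution predicted by the Prym--Green
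conjecture if and only if $K\otimes\eta^{-1}$ has. This follows from a
duality between the middle Koszul groups of the two bundles. The conjecture
itself is not settled.
\end{abstract}

\maketitle

\section{Introduction}

The Prym--Green conjecture was formulated by Farkas and Ludwig \cite{FL} for
torsion of order two, and by Chiodo, Eisenbud, Farkas and Schreyer
\cite{CEFS} for torsion of any order. It predicts the Betti numbers of a
general curve embedded by $K\otimes\eta$, where $K$ is the canonical bundle
and $\eta$ is a torsion line bundle. In odd genus it was proved by Farkas and
Kemeny \cite{FK1,FK2,FK3} using K3 surfaces.

In even genus the conjecture asserts that a certain determinant does not
vanish, and much less is known. It was checked in \cite{CEFS} in genus at
most $18$ and for small orders, with the exception of order two in genus $8$
and $16$. Payne and Willwacher \cite{PW} have treated further cases of order
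two, in genus up to $30$. The zero locus of the determinant in genus $8$ was
studied by Colombo, Farkas, Verra and Voisin \cite{CFVV}, who proved that the
conjecture fails there for order two.

The purpose of this paper is to prove that this zero locus is invariant under
$\eta\mapsto\eta^{-1}$ on every curve of every even genus. This is a
consequence of Theorem \ref{main} below, which exchanges the linear syzygies
of one embedding with the quadratic syzygies of the other.

\subsection{}
Let $C$ be a smooth projective curve over $\C$ of genus $g=2n+2\geq 6$. Given
a line bundle $L$ with space of sections $V$, the Koszul group $K_{p,q}(L)$
is the cohomology of the complex
\[
\Lambda^{p+1}V\otimes H^0(L^{q-1})\longrightarrow
\Lambda^{p}V\otimes H^0(L^{q})\longrightarrow
\Lambda^{p-1}V\otimes H^0(L^{q+1}).
\]
The bundle $L$ has property $(N_p)$ if it is very ample and $K_{i,q}(L)=0$
for all $i\leq p$ and $q\geq 2$.

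Suppose that $L=K\otimes\eta$, with $\eta\in\Pic^0(C)$ nontrivial, and that
$L$ has no base points. The groups $K_{n-1,1}(L)$ and $K_{n-2,2}(L)$ then
have the same dimension, and the question is whether they vanish. When they
do, the minimal free resolution of the embedded curve is pure. Leaving out
the condition that $\eta$ be torsion gives the following form of the problem
\cite[Conjecture 5.5]{F}.

\begin{conj}\label{conj}
For a general pair $(C,\eta)$ of genus $2n+2$, the bundle $K\otimes\eta$ has
property $(N_{n-2})$.
\end{conj}

There are two classical obstructions to $(N_{n-2})$. One is a pencil of
degree $n+1$ on $C$. The other is a divisor of degree $n$ which imposes
dependent conditions on $K\otimes\eta$. Such a divisor exists exactly when
$\eta$ lies in the difference variety
\[
C_n-C_n=\{\OO(\xi-\xi'):\xi,\xi'\in C_n\}\subset\Pic^0(C),
\]
where $C_d$ denotes the $d$th symmetric product. This variety has codimension
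two, whereas the locus in $\Pic^0(C)\setminus(C-C)$ on which $(N_{n-2})$
fails is locally defined by one equation. Thus on a general curve almost all
failures of $(N_{n-2})$ are explained by neither obstruction.

\subsection{}
The main result concerns these remaining failures.

\begin{thm}\label{main}
Suppose that $C$ has no pencil of degree $n+1$ and that
$\eta\notin C_n-C_n$. Then there is an isomorphism
\[
K_{n-2,2}(K\otimes\eta)^*\cong K_{n-1,1}(K\otimes\eta^{-1}).
\]
In particular, the four groups $K_{n-2,2}(K\otimes\eta^{\pm1})$ and
$K_{n-1,1}(K\otimes\eta^{\pm1})$ have the same dimension.
\end{thm}

\begin{cor}\label{sym}
Let $C$ be any smooth curve of genus $2n+2\geq6$, and let $\eta\in\Pic^0(C)$
be nontrivial. Then $K\otimes\eta$ has property $(N_{n-2})$ if and only if
$K\otimes\eta^{-1}$ has.
\end{cor}

Theorem \ref{main} is of a different kind from Green's duality theorem
\cite{G}, which compares two modules over the same polynomial ring. Here the
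two groups belong to different embeddings of $C$.

The proof takes place on the Jacobian. Put $k=n+1=g/2$. The hypothesis on $C$
says that the Abel--Jacobi map embeds $Z=C_k$ in $J=\Pic^k(C)$. Let $N$ be
the normal bundle, which has rank $k$, and let $\eta_k$ be the line bundle on
$Z$ induced by $\eta$. The two Koszul groups of $K\otimes\eta^{-1}$ are the
cohomology groups of $N\otimes\eta_k$. On the other hand, the exterior powers
of $N$ occur, up to a twist, as the cohomology sheaves of the derived
self-intersection of $Z$. There is a first order differential operator on
this self-intersection which is invertible on all of them except one. Its
cone can also be computed from a resolution of $\OO_Z$ by symmetric powers of
the Picard complex, and this second computation produces the syzygies of
$K\otimes\eta$.

The same operator gives a vanishing theorem.

\begin{thm}\label{middle}
Suppose that $g=4a$, that $C$ has no pencil of degree $2a$, and that
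$\eta\notin C_a-C_a$. Then $H^i(Z,\Lambda^aN\otimes\eta_k)=0$ for all $i$.
\end{thm}

Several of the ingredients are well known. The description of syzygies by
line bundles on symmetric products is due to Voisin \cite{V}, and is used
here in the form given by Ein and Lazarsfeld \cite{EL}. Pushing a Koszul
complex down from a projective bundle is the method of Kempf, Lascoux and
Weyman \cite{W}; exact Koszul complexes on Grassmannians were applied to
syzygies of curves in \cite{AFPRW}. The computations with Picard complexes
are instances of Mukai's Fourier transform \cite{Mu}, which was applied to
Abel--Jacobi images of symmetric products by Pareschi and Popa \cite{PP}. The
link between difference varieties and syzygies appears in \cite{FMP,FK1}.

\subsection{}
These results fall short of Conjecture \ref{conj}. That conjecture is
equivalent to the generic vanishing of the cohomology of $N\otimes\eta_k$,
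and Theorem \ref{middle} gives such a vanishing only for the middle exterior
power of $N$. For $N$ itself the method yields a duality and not a vanishing.
No new case of the Prym--Green conjecture is proved here. The last section
records an interpolation statement which would imply Conjecture \ref{conj}.

\section{Syzygies and symmetric products}\label{syz}

In this section $\eta\in\Pic^0(C)$ lies outside $C-C$. Thus
$L=K\otimes\eta$ is nonspecial and has no base points, and $V=H^0(L)$ has
dimension $2n+1$. Define a bundle $M$ of rank $2n$ by the sequence
\[
0\longrightarrow M\longrightarrow V\otimes\OO_C\longrightarrow L
\longrightarrow 0.
\]
Since $H^1(L)=0$, the exterior powers of this sequence give the standard
formulae \cite[\S1.3]{La}
\begin{equation}\label{kos}
K_{n-1,1}(L)=H^0(\Lambda^{n-1}M\otimes L)/\Lambda^nV,\qquad
K_{n-2,2}(L)=H^1(\Lambda^{n-1}M\otimes L).
\end{equation}
By Riemann--Roch
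\[
\chi(\Lambda^{n-1}M\otimes L)=\binom{2n}{n-1}\frac{2n+1}{n}
=\binom{2n+1}{n},
\]
so the two groups in \eqref{kos} have the same dimension.

Let $\UU\subset C\times C_d$ be the universal divisor. For a line bundle $B$
on $C$, write $B^{[d]}$ for the bundle on $C_d$ with fibres $H^0(B|_\xi)$,
and put
\[
\DD_B=\det B^{[d]}.
\]
The value of $d$ will be clear from the context. The following facts are
standard; see \cite{ACGH,EL}. The direct image of $B^{\boxtimes d}$ under
$C^d\to C_d$ has anti-invariant part $\DD_B$. Its invariant part is a line
bundle $B_d$, and
\[
\DD_{B\otimes B'}=\DD_B\otimes B'_d,\qquad
K^{[d]}=\Omega^1_{C_d},\qquad \DD_K=\omega_{C_d}.
\]
The addition map $C\times C_{d-1}\to C_d$ pulls $\DD_B$ back to
$(B\boxtimes\DD_B)(-\UU)$. Finally, if $H^1(B)=0$, the K\"unneth formula
shows that $\DD_B$ has no higher cohomology and that
$H^0(\DD_B)=\Lambda^dH^0(B)$.

\begin{lemma}\label{push}
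For every line bundle $B$ on $C$ and every $d\geq1$,
\[
\RG\big(C\times C_d,(B\boxtimes\DD_L)(-\UU)\big)\cong
\RG(C,B\otimes\Lambda^dM).
\]
\end{lemma}

\begin{proof}
The restriction of $(\OO\boxtimes\DD_L)(-\UU)$ to $\{x\}\times C_d$ is
$\DD_{L(-x)}$, and $L(-x)$ is nonspecial. By base change, the derived direct
image on $C$ is the subbundle of $\Lambda^dV\otimes\OO_C$ with fibres
$\Lambda^dH^0(L(-x))$. This subbundle is $\Lambda^dM$.
\end{proof}

From now on assume that $C$ has no pencil of degree $k=n+1$. The
codifferential of the Abel--Jacobi map $Z=C_k\to J$ is the evaluation map
$H^0(K)\otimes\OO\to K^{[k]}$. It is surjective, the Abel--Jacobi map is a
closed embedding, and the conormal bundle $N^*$ has fibres $H^0(K(-\xi))$.
Note that $\det N=\omega_Z$.

\begin{prop}\label{normal}
There are isomorphisms
\[
H^{n}(Z,N\otimes\eta_k^{-1})\cong K_{n-1,1}(L),\qquad
H^{n+1}(Z,N\otimes\eta_k^{-1})\cong K_{n-2,2}(L),
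\]
and the other cohomology groups of $N\otimes\eta_k^{-1}$ vanish.
\end{prop}

\begin{proof}
Let $q\colon C\times Z\to Z$ be the projection. Since $h^1(K(-\xi))=1$ for
every $\xi\in Z$, there is a triangle
\[
N^*\longrightarrow\R q_*\big((K\boxtimes\OO)(-\UU)\big)\longrightarrow
H^1(K)\otimes\OO_Z[-1].
\]
Tensor it with $\DD_L$ and take cohomology. By Lemma \ref{push} the result is
a triangle
\[
\RG(Z,N^*\otimes\DD_L)\longrightarrow\RG(C,K\otimes\Lambda^kM)
\longrightarrow H^1(K)\otimes\Lambda^kV[-1],
\]
in which the second map is induced by
$\Lambda^kM\subset\Lambda^kV\otimes\OO_C$.

The Serre dual of that map in degree one is
$\Lambda^kV^*\to H^0(\Lambda^kM^*)$. A generator of $\det V$ gives
identifications
\[
\Lambda^kV^*\cong\Lambda^nV,\qquad \Lambda^kM^*\cong\Lambda^{n-1}M\otimes L,
\]
under which it becomes, up to sign, the inclusion appearing in \eqref{kos}.
Therefore $N^*\otimes\DD_L$ has cohomology $K_{n-2,2}(L)^*$ in degree zero,
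$K_{n-1,1}(L)^*$ in degree one, and none in other degrees. Since
$\DD_L=\omega_Z\otimes\eta_k$, Serre duality on $Z$ gives the statement.
\end{proof}

\section{The Picard complex}\label{pic}

The next step is to resolve the line bundles on $Z$ by complexes whose
cohomology on $J$ can be computed.

Let $\LL$ be a Poincar\'e bundle on $C\times J$, let $p$ be the projection to
$J$, and put $P=\R p_*\LL$. This complex has rank $k-g+1=-n$. Represent it by
a map of vector bundles
\[
\gamma\colon E\longrightarrow F
\]
in degrees $0$ and $1$, of ranks $m\geq2$ and $m+n$. Let
$\pi\colon\PP\to J$ be the bundle of lines in $E$. The map $\gamma$ defines a
section of $\pi^*F(1)$ whose zero scheme is $Z$ \cite[\S IV.3]{ACGH}, and on
$C\times Z$ one has
\begin{equation}\label{univ}
\LL\otimes\OO_Z(1)\cong\OO(\UU).
\end{equation}
As $\dim\PP-\operatorname{rank}F=k$, the section is regular. Hence $\OO_Z(a)$
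is resolved by the Koszul complex $\KK(a)$ whose term in degree $-i$ is
\[
\pi^*\Lambda^iF^*\otimes\OO(a-i).
\]

Each term of $\KK(a)$ has at most one nonzero direct image, lying in degree
$0$ if $i\leq a$, and in degree $m-1$ if $i\geq a+m$. Applying these two
functors term by term defines complexes
\[
S_a=\pi_*\KK(a),\qquad S'_a=\big(R^{m-1}\pi_*\KK(a)\big)[1-m].
\]
The first is the symmetric power $\Sym^a(P^\vee)$ of the complex
$F^*\to E^*$, and is zero for $a<0$.

For a line bundle $B$ on $C$ define a line bundle on $J$ by
\[
\Theta_B=\det\R p_*(B\otimes\LL^{-1})^{-1}.
\]
Serre duality gives $P^\vee=\R p_*(K\otimes\LL^{-1})[1]$, so that
$\Theta_K=\det F\otimes\det E^*$. The relative canonical bundle of $\pi$ is
$\pi^*\det E^*\otimes\OO(-m)$, and
\[
\KK(a)^\vee\cong\KK(m+n-a)\otimes\pi^*\det F\,[-m-n].
\]
Relative duality now shows that
\begin{equation}\label{dual}
S'_a\cong S_{n-a}^\vee\otimes\Theta_K^{-1}[n+1].
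\end{equation}
In particular $S'_a=0$ for $a>n$.

For a divisor $\xi=\sum n_xx$ write
$\LL_\xi=\bigotimes(\LL|_{\{x\}\times J})^{n_x}$. Additivity of the
determinant gives $\Theta_{B(\xi)}\cong\Theta_B\otimes\LL_\xi$. If $\xi$ has
degree zero then $\LL_\xi$ is algebraically trivial, and by the autoduality
of the Jacobian it is trivial precisely when $\xi$ is principal. Thus,
putting
\[
L=K\otimes\eta,\qquad L'=K\otimes\eta^{-1},
\]
one has
\begin{equation}\label{theta}
\Theta_L\cong\Theta_K\otimes\LL_\eta,\qquad
\Theta_L\otimes\Theta_{L'}\cong\Theta_K^{2}.
\end{equation}
Moreover $\chi(L(-\xi))=n$ for $\xi\in Z$, so \eqref{univ} implies that
\begin{equation}\label{restr}
\Theta_L\otimes\OO_Z(n)\cong\DD_L.
\end{equation}

\begin{lemma}\label{ends}
Suppose that $a+b=n$ with $a,b\geq0$, and let
$\sigma\colon C_a\times C_b\to C_n$ be the addition map. Then
\begin{align*}
\RG(J,S_a\otimes S_b\otimes\Theta_L)&\cong
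\RG(C_a\times C_b,\sigma^*\DD_L)^*,\\
\RG(J,S'_a\otimes S'_b\otimes\Theta_L)&\cong
\RG(C_a\times C_b,\sigma^*\DD_{L'}).
\end{align*}
\end{lemma}

\begin{proof}
By the K\"unneth formula, $(P^\vee)^{\otimes a}$ is the direct image from
$C^a\times J$ of $(K\otimes\LL^{-1})^{\boxtimes a}[a]$. The shift twists the
action of the symmetric group by the sign character. So $S_a$ is the direct
image from $C_a\times J$ of the anti-invariant part, which is
$\omega_{C_a}\otimes\LL_\xi^{-1}[a]$. Here $\LL_\xi$ stands for the norm of
$\LL$ along the universal divisor. Putting $Y=C_a\times C_b$, it follows that
\[
\RG(J,S_a\otimes S_b\otimes\Theta_L)\cong
\RG\big(Y\times J,\ \omega_Y\otimes\sigma^*\LL_\xi^{-1}\otimes\Theta_L\big)[n].
\]

Consider the line bundle $\DD_L\otimes\LL_\xi^{-1}\otimes\Theta_L$ on
$C_n\times J$. It is the inverse determinant of cohomology of the family of
line bundles $L(-\xi)\otimes A^{-1}$, where $(\xi,A)\in C_n\times J$. These
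have degree $g-1$. The line bundle therefore has a canonical section, which
cuts out a translate of the theta divisor on each fibre $\{\xi\}\times J$. A
principal polarisation has one section and no higher cohomology, so the
derived direct image on $C_n$ is the trivial bundle.

The complex above is thus $\RG(Y,\omega_Y\otimes\sigma^*\DD_L^{-1})[n]$, and
the first formula follows from Serre duality on $Y$. For the second,
\eqref{dual} and \eqref{theta} give
\[
S'_a\otimes S'_b\otimes\Theta_L\cong
(S_b\otimes S_a\otimes\Theta_{L'})^\vee[2n+2].
\]
Since $J$ has dimension $2n+2$ and trivial canonical bundle, Serre duality on
$J$ reduces the claim to the first formula for $L'$.
\end{proof}

The difference variety enters through the next result.

\begin{lemma}\label{mixed}
Suppose that $a+b=n$ with $a,b\geq0$, and that $\eta\notin C_a-C_a$. Then
\[
\RG(J,S_a\otimes S'_b\otimes\Theta_L)=0.
\]
\end{lemma}

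\begin{proof}
By \eqref{dual} and \eqref{theta} the complex in question is a shift of
$S_a\otimes S_a^\vee\otimes\LL_\eta$. This is a direct summand of
$(P^\vee)^{\otimes a}\otimes P^{\otimes a}\otimes\LL_\eta$, which is in turn
a shift of the direct image of a line bundle on $C^a\times C^a\times J$.

On the copy of $J$ lying over $(x_1,\dots,x_a,y_1,\dots,y_a)$, that line
bundle restricts to
\[
\LL_\eta\otimes\LL_{\sum y_i-\sum x_i}.
\]
This is algebraically trivial, and by hypothesis it is not trivial. It
therefore has no cohomology \cite[\S8]{Mum}, and the direct image on
$C^a\times C^a$ is zero.
\end{proof}

\section{The polarisation operator}\label{pol}

Let $\Pi\colon\PP\times_J\PP\to J$ be the projection, and put
\[
\KK(a,b)=\KK(a)\boxtimes\KK(b),\qquad
T(a,b)=\R\Pi_*\KK(a,b)\cong\OO_Z(a)\otimes^{\mathbf L}_{\OO_J}\OO_Z(b).
\]
As $Z\subset J$ is smooth, the cohomology sheaves are
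\begin{equation}\label{tor}
\mathcal H^{-j}T(a,b)\cong\Lambda^jN^*\otimes\OO_Z(a+b).
\end{equation}
They depend only on $a+b$. This section constructs maps between the complexes
themselves.

Write $(u,v)$ for a point of the total space of $E\oplus E$. Consider the
Koszul algebra of the section $(\gamma u,\gamma v)$ of $F\oplus F$ on this
space. For each local section $f$ of $F^*$ it has two generators $\alpha_f$
and $\beta_f$ of degree $-1$, with
\[
d\alpha_f=f(\gamma u),\qquad d\beta_f=f(\gamma v).
\]
Give $u$ and $\alpha$ bidegree $(1,0)$, and give $v$ and $\beta$ bidegree
$(0,1)$. A section of $\KK(a,b)$ over an open subset of $\PP\times_J\PP$ is
then a section of this algebra of bidegree $(a,b)$ over the inverse image.

Define two $\OO_J$-linear derivations by the rules
\[
\delta\colon\ u\mapsto v,\ \ \alpha\mapsto\beta,\ \ v,\beta\mapsto0,
\qquad\quad
\delta'\colon\ v\mapsto u,\ \ \beta\mapsto\alpha,\ \ u,\alpha\mapsto0.
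\]
They commute with $d$, and so give maps of complexes of
$\Pi^{-1}\OO_J$-modules
\[
\delta\colon\KK(a,b)\to\KK(a-1,b+1),\qquad
\delta'\colon\KK(a,b)\to\KK(a+1,b-1).
\]
On $\KK(a,b)$ they satisfy
\begin{equation}\label{sl2}
\delta'\delta-\delta\delta'=a-b.
\end{equation}
Let $G(a,b)$ be the cone of the induced map
$\delta\colon T(a,b)\to T(a-1,b+1)$ in the derived category of
$\OO_J$-modules.

\begin{prop}\label{cone}
Suppose that $a+b=n$ with $1\leq a\leq n$, and put
$W=\Lambda^{k-a}N\otimes\eta_k$. Then there is a triangle on $J$
\[
W[a+1]\longrightarrow G(a,b)\otimes\Theta_L\longrightarrow W[a].
\]
\end{prop}

\begin{proof}
By \eqref{restr} and \eqref{tor}, the sheaves $\mathcal H^{-a}$ of both
$T(a,b)\otimes\Theta_L$ and $T(a-1,b+1)\otimes\Theta_L$ are isomorphic to
$\Lambda^aN^*\otimes\DD_L\cong W$. It is therefore enough to show that the
map induced by $\delta$ on $\mathcal H^{-j}$ is zero for $j=a$, and is an
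isomorphism for all other $j$. This can be checked on a small affine
neighbourhood in $J$ of a point of $Z$.

At such a point $\gamma$ has a one-dimensional kernel. After choosing local
bases, it is the direct sum of the identity of $\OO^{m-1}$ and a map
$\OO\to\OO^k$, whose components $y_1,\dots,y_k$ generate the ideal of $Z$.
The Koszul algebra has generators $u_i,v_i$ for $0\leq i<m$, together with
odd generators satisfying
\begin{align*}
d\alpha'_i&=u_i,& d\beta'_i&=v_i &&(1\leq i<m),\\
d\alpha_l&=u_0y_l,& d\beta_l&=v_0y_l &&(1\leq l\leq k).
\end{align*}
The cohomology sheaves of $\KK(a,b)$ are supported in the affine open set
$u_0v_0\neq0$. Hence $T(a,b)$ and the map $\delta$ can be computed by taking
sections over that set, that is, by inverting $u_0$ and $v_0$.

One may then replace the generators $\beta_l$ by
\[
\zeta_l=v_0\alpha_l-u_0\beta_l.
\]
These have bidegree $(1,1)$ and satisfy $d\zeta_l=\delta\zeta_l=0$. The
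algebra is now the tensor product of the exterior algebra on the $\zeta_l$
with the Koszul complex of the regular sequence formed by the $u_0y_l$ and by
the $u_i,v_i$ with $i\geq1$. So $\mathcal H^{-j}T(a,b)$ is a free
$\OO_Z$-module on the classes of the cycles
\[
u_0^{a-j}v_0^{b-j}\zeta_{l_1}\cdots\zeta_{l_j},\qquad l_1<\dots<l_j.
\]
The derivation $\delta$ takes such a cycle to $a-j$ times the corresponding
generator of $\mathcal H^{-j}T(a-1,b+1)$. As the characteristic is zero, the
claim follows.
\end{proof}

There is a second description of the cone. Applying $\Pi_*$ and
$R^{2m-2}\Pi_*$ term by term to $\KK(a,b)$ gives, with the shifts of Section
\ref{pic}, the complexes
\[
S(a,b)=S_a\otimes S_b,\qquad S'(a,b)=S'_a\otimes S'_b.
\]
Both families inherit operators $\delta$ and $\delta'$ satisfying
\eqref{sl2}. When $a+b=n$, both complexes vanish unless $0\leq a\leq n$. Let
$Q(a,b)$ and $Q'(a,b)$ be the cones of $\delta$ on $S(a,b)$ and on $S'(a,b)$.

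\begin{prop}\label{filt}
Suppose that $a+b=n$ with $1\leq a\leq n$, and that $\eta\notin C_c-C_c$,
where $c=\max(a,b+1)$. Then there is a triangle
\[
\RG(Q(a,b)\otimes\Theta_L)\longrightarrow\RG(G(a,b)\otimes\Theta_L)
\longrightarrow\RG(Q'(a,b)\otimes\Theta_L).
\]
\end{prop}

\begin{proof}
Index the terms of the two Koszul complexes by their degrees $(i,j)$ in
$\alpha$ and $\beta$. Filter $\KK(a,b)$ by the subcomplexes
\[
\{i\leq a\text{ and }j\leq b\}\subset\{i\leq a\text{ or }j\leq b\},
\]
and filter $\KK(a-1,b+1)$ by the subcomplexes
\[
\{i\leq a\text{ and }j\leq b+1\}\subset\{i\leq a\text{ or }j\leq b+1\}.
\]
The operator $\delta$ takes the term $(i,j)$ into the sum of the terms
$(i,j)$ and $(i-1,j+1)$, so it respects these filtrations.

The term of $\KK(a-1)$ with $i=a$ is a twist of $\OO(-1)$, and has no direct
images because $m\geq2$. It follows that in each of the two complexes the
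first graded piece has derived direct image $S$, and the last has derived
direct image $S'$. The maps induced on these are the termwise ones defined
above.

By the K\"unneth formula the middle pieces have direct images
\[
(S_a\otimes S'_b)\oplus(S'_a\otimes S_b)\quad\text{and}\quad
(S_{a-1}\otimes S'_{b+1})\oplus(S'_{a-1}\otimes S_{b+1}).
\]
The varieties $C_d-C_d$ increase with $d$. Lemma \ref{mixed} therefore shows
that all four summands have no cohomology after twisting by $\Theta_L$.
Passing to the filtered mapping cone of $\delta$ gives the triangle.
\end{proof}

\section{Proof of the main theorem}

It remains to compare Propositions \ref{cone} and \ref{filt} in the case
$(a,b)=(n,0)$. Write $G$, $Q$ and $Q'$ for the corresponding complexes. Note
that $C_n-C_n$ is invariant under inversion and contains $C-C$, so the
results of Section \ref{syz} apply to both $L$ and $L'$.

\begin{proof}[Proof of Theorem \ref{main}]
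Both sides will be identified with $H^{-1}(J,G\otimes\Theta_L)$.

\Step{1}
The bundle $W$ of Proposition \ref{cone} is $N\otimes\eta_k$. The triangle
given there yields an exact sequence
\[
H^{n-2}(W)\longrightarrow H^n(W)\longrightarrow H^{-1}(G\otimes\Theta_L)
\longrightarrow H^{n-1}(W).
\]
Apply Proposition \ref{normal} with $\eta^{-1}$ in place of $\eta$. The two
outer groups vanish, and
\[
H^{-1}(G\otimes\Theta_L)\cong K_{n-1,1}(L').
\]

\Step{2}
The complexes $S(n+1,-1)$ and $S'(n+1,-1)$ are zero. By \eqref{sl2}, the
composite $\delta'\delta$ is therefore multiplication by $n$ on $S(n,0)$ and
on $S'(n,0)$. So $\delta$ is a split injection in both cases, and
\[
S(n-1,1)\cong S(n,0)\oplus Q,\qquad S'(n-1,1)\cong S'(n,0)\oplus Q'.
\]
By the second formula of Lemma \ref{ends}, the cohomology of
$S'(n-1,1)\otimes\Theta_L$ is that of a line bundle. Hence
$Q'\otimes\Theta_L$ has no cohomology in negative degrees, and Proposition
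\ref{filt} gives
\[
H^{-1}(G\otimes\Theta_L)\cong H^{-1}(Q\otimes\Theta_L).
\]

\Step{3}
By the first formula of Lemma \ref{ends},
\[
H^{-1}(S(n,0)\otimes\Theta_L)\cong H^1(C_n,\DD_L)^*=0.
\]
Using that formula again, followed by Lemma \ref{push} and \eqref{kos}, one
obtains
\begin{align*}
H^{-1}(Q\otimes\Theta_L)&\cong H^{-1}(S(n-1,1)\otimes\Theta_L)\\
&\cong H^1\big(C\times C_{n-1},(L\boxtimes\DD_L)(-\UU)\big)^*\\
&\cong H^1(C,L\otimes\Lambda^{n-1}M)^*=K_{n-2,2}(L)^*.
\end{align*}
This proves the isomorphism. The statement about dimensions follows because
the two groups in \eqref{kos} have the same dimension.
\end{proof}

The deduction of the corollary uses three standard facts about a line bundle
$L$ on $C$.
\begin{itemize}
\item[(a)] If $L=A\otimes B$ with $h^0(A),h^0(B)\geq2$, then
$K_{p,1}(L)\neq0$ for $1\leq p\leq h^0(A)+h^0(B)-3$ \cite[Appendix]{G}.
\item[(b)] If $L$ has property $(N_p)$, then every effective divisor of
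degree $p+2\leq h^0(L)$ imposes independent conditions on $L$
\cite[Theorem 1.1]{EGHP}.
\item[(c)] If $L$ is very ample and nonspecial, and $p\leq h^0(L)-3$, then
$(N_p)$ is equivalent to the single vanishing $K_{p,2}(L)=0$
\cite[\S1.3]{La}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{sym}]
Suppose first that $\eta=\OO(\xi-\xi')$ with $\xi,\xi'\in C_n$. Then
$L(-\xi)=K(-\xi')$ is special while $L$ is not, so $\xi$ imposes dependent
conditions on $L$. In the same way $\xi'$ imposes dependent conditions on
$L'$. By (b), neither bundle has property $(N_{n-2})$.

Assume then that $\eta\notin C_n-C_n$. As $n\geq2$, both bundles are very
ample. Suppose that $C$ has a line bundle $A$ of degree $n+1$ with
$h^0(A)\geq2$. Riemann--Roch gives $h^0(L\otimes A^{-1})\geq n$, so (a) shows
that $K_{n-1,1}(L)\neq0$, and hence $K_{n-2,2}(L)\neq0$. The same holds for
$L'$, and again neither bundle has property $(N_{n-2})$.

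In the remaining case the result follows from Theorem \ref{main} and (c).
\end{proof}

\section{The middle exterior power}

When the genus is divisible by four there is a value of $a$ for which both
outer terms in Proposition \ref{filt} disappear.

\begin{proof}[Proof of Theorem \ref{middle}]
Here $k=2a$ and $n=2a-1$. Put $b=a-1$. By \eqref{sl2}, the operators $\delta$
and $\delta'$ define an action of $\mathfrak{sl}_2$ on the complex
\[
\bigoplus_{i+j=n}S(i,j),
\]
in which the summand $S(i,j)$ has weight $i-j$. The terms of this complex are
vector bundles of finite rank. In a finite-dimensional representation of
$\mathfrak{sl}_2$ the lowering operator maps weight $1$ isomorphically to
weight $-1$. Thus $\delta\colon S(a,b)\to S(b,a)$ is an isomorphism, and
$Q(a,b)=0$. The same argument gives $Q'(a,b)=0$.

Proposition \ref{filt} applies with $c=a$, and shows that
$G(a,b)\otimes\Theta_L$ has no cohomology. The connecting maps of the
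triangle in Proposition \ref{cone} are therefore isomorphisms
\[
H^i(Z,\Lambda^aN\otimes\eta_k)\longrightarrow
H^{i+2}(Z,\Lambda^aN\otimes\eta_k)
\]
for all integers $i$. These groups vanish for $i<0$, and so they all vanish.
\end{proof}

\section{Final remarks}

Theorem \ref{middle} holds for all $\eta$ outside a subvariety of codimension
$g/2$. Nothing of this kind can be true of $N\otimes\eta_k$, whose cohomology
is nonzero along at least a divisor. A proof of Conjecture \ref{conj} must
therefore use more about $\eta$ than the hypothesis of Theorem \ref{main}.
The description by the normal bundle suggests one concrete form for the
missing statement.

A vector $w\in H^1(\OO_C)$ defines a vector field on $J$, and hence a section
$s_w$ of $N$. Its zeros are the divisors $\xi\in C_k$ whose span in canonical
space contains the point $[w]$. These sections generate $N$, so for general
$w$ the zero scheme is reduced and finite. By Poincar\'e's formula its length
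is
\[
c_k(N)=[Z]^2=\binom{2k}{k},
\]
which is twice the dimension of $H^0(Z,\DD_L)=\Lambda^kV$.

\begin{prop}
Suppose that $C$ has no pencil of degree $k$ and that $\eta\notin C-C$. If,
for general $w$, no nonzero section of $\DD_L$ vanishes at all the zeros of
$s_w$, then $K_{n-2,2}(L)=0$.
\end{prop}

\begin{proof}
The proof of Proposition \ref{normal} identifies $K_{n-2,2}(L)^*$ with
$H^0(N^*\otimes\DD_L)$. Let $\varphi$ be a nonzero element of this space.
Since the sections $s_w$ generate $N$, the contraction
$\langle\varphi,s_w\rangle$ is a nonzero section of $\DD_L$ for general $w$.
It vanishes wherever $s_w$ does.
\end{proof}

To prove Conjecture \ref{conj} in a given genus it would thus suffice to find
one pair $(C,\eta)$ with this interpolation property. The methods of this
paper do not provide one.

\begin{thebibliography}{99}

\bibitem{AFPRW} M. Aprodu, G. Farkas, S. Papadima, C. Raicu and J. Weyman,
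Koszul modules and Green's conjecture, Invent. Math. 218 (2019).

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris,
Geometry of algebraic curves I, Springer-Verlag (1985).

\bibitem{CEFS} A. Chiodo, D. Eisenbud, G. Farkas and F.-O. Schreyer, Syzygies
of torsion bundles and the geometry of the level $\ell$ modular variety over
$\overline{\mathcal M}_g$, Invent. Math. 194 (2013), also arXiv:1205.0661.

\bibitem{CFVV} E. Colombo, G. Farkas, A. Verra and C. Voisin, Syzygies of
Prym and paracanonical curves of genus 8, \'Epijournal G\'eom. Alg\'ebrique 1
(2017), also arXiv:1612.01026.

\bibitem{EL} L. Ein and R. Lazarsfeld, The gonality conjecture on syzygies of
algebraic curves of large degree, Publ. Math. Inst. Hautes \'Etudes Sci. 122
(2015).

\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, Restricting
linear syzygies: algebra and geometry, Compos. Math. 141 (2005).

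\bibitem{F} G. Farkas, Progress on syzygies of algebraic curves, in: Moduli
of curves, Lect. Notes Unione Mat. Ital. 21 (2017), 107--138, also
arXiv:1703.08056.

\bibitem{FK1} G. Farkas and M. Kemeny, The generic Green--Lazarsfeld secant
conjecture, Invent. Math. 203 (2016), also arXiv:1408.4164.

\bibitem{FK2} G. Farkas and M. Kemeny, The Prym--Green conjecture for torsion
line bundles of high order, Duke Math. J. 166 (2017), also arXiv:1509.07162.

\bibitem{FK3} G. Farkas and M. Kemeny, The resolution of paracanonical curves
of odd genus, Geom. Topol. 22 (2018), also arXiv:1707.06297.

\bibitem{FL} G. Farkas and K. Ludwig, The Kodaira dimension of the moduli
space of Prym varieties, J. Eur. Math. Soc. 12 (2010).

\bibitem{FMP} G. Farkas, M. Musta\c{t}\u{a} and M. Popa, Divisors on
$\mathcal M_{g,g+1}$ and the minimal resolution conjecture for points on
canonical curves, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

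\bibitem{G} M. Green, Koszul cohomology and the geometry of projective
varieties, with an appendix by M. Green and R. Lazarsfeld, J. Differential
Geom. 19 (1984).

\bibitem{La} R. Lazarsfeld, A sampling of vector bundle techniques in the
study of linear series, in: Lectures on Riemann surfaces, World Scientific
(1989).

\bibitem{Mu} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves, Nagoya Math. J. 81 (1981), 153--175.

\bibitem{Mum} D. Mumford, Abelian varieties, Oxford University Press (1970).

\bibitem{PP} G. Pareschi and M. Popa, Generic vanishing and minimal
cohomology classes on abelian varieties, Math. Ann. 340 (2008).

\bibitem{PW} S. Payne and T. Willwacher, The Prym--Green conjecture in even
genera up to 30, preprint arXiv:2610.05646.

\bibitem{V} C. Voisin, Green's generic syzygy conjecture for curves of even
genus lying on a K3 surface, J. Eur. Math. Soc. 4 (2002).

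\bibitem{W} J. Weyman, Cohomology of vector bundles and syzygies, Cambridge
University Press (2003).

\end{thebibliography}
\end{document}
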